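\documentclass[a4paper,11pt]{amsart}
\usepackage{mathrsfs,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Discriminants of Brauer algebras via Pieri's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the recursive formula of Rui and Si for the
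Gram determinants of all cell modules of the Brauer algebras over
$\mathbb Z[\delta]$. Each branching factor is found as a quotient of
two determinants that involve a single arc, and these are read off
from Pieri's rule.
\end{abstract}

\maketitle

\section{Introduction}

The Brauer algebras $\B_n(\delta)$ originate in Brauer's description
\cite{Br} of the endomorphisms of tensor space that commute with an
orthogonal or symplectic group. Graham and Lehrer \cite{GL} showed
that they are cellular. The cell modules $\Delta(f,\lambda)$ are
indexed by the set $\Lambda_n$ of pairs $(f,\lambda)$ with $f\ge0$ and
$\lambda\vdash n-2f$. Each carries an invariant bilinear form, whose
Gram determinant $\det G_{f,\lambda}$ lies in $\mathbb Z[\delta]$.

Over a field, $\B_n(\delta)$ is semisimple precisely when none of
these determinants vanishes. The parameters for which this happens
were found in \cite{We,Ru,RS2}. Goodman and Wenzl \cite{GW} have
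recently obtained them by a method which bypasses the determinants and
does not recover them. The determinants with $f=0$ were computed by
James and Murphy \cite{JM}, and the case $f=1$ goes back to Hanlon and
Wales \cite{HW}. In general, Rui and Si \cite[Theorem~4.11]{RS} proved
that
$$
\det G_{f,\lambda}=\prod_{(l,\mu)\to(f,\lambda)}
\det G_{l,\mu}\cdot\gamma_{\lambda/\mu}^{\rank\Delta(l,\mu)}
$$
with explicit scalars $\gamma_{\lambda/\mu}$. Their proof starts from
Enyang's Jucys--Murphy basis \cite{En}, orthogonalises it, and finds
the action of the generators on the new basis. It then computes the
norms case by case, using residues of Nazarov's generating series
\cite{Na} and the seminormal representations of \cite{AMR}.

The purpose of this paper is to prove the same formula, integer
factors included, directly from Brauer diagrams. We split the Gram
matrix according to whether the last vertex lies on an arc. Invariance
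of the form shows that the Schur complement is governed by scalars
which do not depend on $f$. We may therefore take $f=1$. There each
scalar is a quotient of two determinants whose eigenvalues are given
by Pieri's rule. This is done in Section~3, and it accounts for the
whole dependence on $\delta$. The integer factors come from two
identities for Specht modules, proved in Section~4. The proof quotes
only the textbook facts (S1)--(S4) below, all of which concern
symmetric groups in characteristic zero.

Several ingredients are known, although we include their proofs.
The exact sequence in Lemma~\ref{branch} is due to Doran, Wales and
Hanlon \cite{DWH}, Lemma~\ref{onearc} comes from \cite{HW,DWH}, and
Proposition~\ref{specht}(a) is the James--Murphy formula. Splitting a
form along a restriction sequence is a familiar device for
Temperley--Lieb algebras \cite{Wes,RSA}; see \cite{MS} for webs. For
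modules over the whole Brauer category see \cite{SS}, and for an
auxiliary pairing like our standard form see \cite{HK}. The steps we
have not found elsewhere are the evaluation of the Schur complement in
Proposition~\ref{key} and the use of Proposition~\ref{specht}(b) in
place of an integral Jucys--Murphy basis.

\section{Brauer algebras}

Throughout, $\delta$ is an indeterminate, $K=\mathbb Q(\delta)$, and
modules are left modules. We keep the name of a module when we extend
its scalars.

The content of a node $p=(i,j)$ is $c(p)=j-i$, and $c(\lambda)$ is the
sum of the contents of the nodes of a partition $\lambda$. We write
$\lambda\to\mu$ if $\mu=\lambda+p$ is obtained by adding a node $p$. A
\emph{corner} of $\lambda$ is an addable or removable node $q$; its
sign $\eps(q)$ is $1$ if it is addable and $-1$ if it is removable.
Listed by content, the corners alternate in sign, beginning and ending
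with an addable one. Adding $p$ changes the corners in exactly three
ways:
\begin{enumerate}
\item[(C1)] $p$ turns from addable to removable;
\item[(C2)] either the node to the right of $p$ becomes addable, or
the node above $p$ ceases to be removable, but not both;
\item[(C3)] either the node below $p$ becomes addable, or the node to
the left of $p$ ceases to be removable, but not both.
\end{enumerate}

Let $\lambda\vdash r$, let $t^\lambda$ be the tableau filled in order
along its rows, and let $x_\lambda$ be the sum of the elements of its
row stabiliser $\Sym_\lambda$. Let $S^\lambda$ be the cell module of
$\mathbb Z\Sym_r$ for the Murphy basis \cite[Chapter~3]{Ma}. It has a
generator $m_\lambda$ fixed by $\Sym_\lambda$ and a basis
$m_t=\sigma_tm_\lambda$, where $t=\sigma_tt^\lambda$ runs over the
standard tableaux. Its invariant symmetric form is determined by
$x_\lambda v=(m_\lambda,v)m_\lambda$, so that
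$(m_\lambda,m_\lambda)=\lambda!=\prod_i\lambda_i!$. Let $d_\lambda$ be
the rank of $S^\lambda$ and $D_\lambda$ its Gram determinant. The
following hold in characteristic zero; see \cite{Ja} and
\cite[\S3.3]{Ma}.
\begin{enumerate}
\item[(S1)] The $S^\lambda$ are the irreducible modules. They are
absolutely irreducible, their forms are non-degenerate, and
$\Res S^\lambda\cong\bigoplus_{\kappa\to\lambda}S^\kappa$,
$\Ind S^\lambda\cong\bigoplus_{\lambda\to\mu}S^\mu$. Here we restrict
to $\Sym_{r-1}$ and induce to $\Sym_{r+1}$.
\item[(S2)] (Pieri's rule.) Inducing $S^\lambda\boxtimes\mathbf 1$
from $\Sym_r\times\Sym_2$ to $\Sym_{r+2}$ gives $\bigoplus S^\nu$,
over the $\nu$ obtained from $\lambda$ by adding two nodes in
different columns.
\item[(S3)] The sum of all transpositions acts on $S^\lambda$ as
$c(\lambda)$.
\item[(S4)] (Young's seminormal form.) There is an orthogonal basis
$\{\xi_t\}$ of $S^\lambda$, unitriangular with respect to $\{m_t\}$,
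with $\xi_{t^\lambda}=m_\lambda$ and the following property. Suppose
that $i$ and $i+1$ occupy nodes $p$ and $q$ of $t$, with $p$ in a
higher row, and that $t'=(i,i+1)t$ is standard. Then
$$(i,i+1)\,\xi_t=(c(q)-c(p))^{-1}\xi_t+\xi_{t'}.$$
Every standard tableau is reached from $t^\lambda$ by such steps.
\end{enumerate}

An \emph{$(m,n)$-diagram} is a perfect matching of $m$ top vertices
and $n$ bottom vertices. An edge within one row is an \emph{arc}, and
any other edge is a \emph{through strand}. Let $\B(m,n)$ be the free
$\mathbb Z[\delta]$-module on these diagrams. The product $yy'$ is
formed by placing $y$ above $y'$ and replacing each closed loop by a
factor $\delta$. Then $\B_n(\delta)=\B(n,n)$, and $w\in\Sym_n$ is the
diagram joining each bottom vertex $i$ to the top vertex $w(i)$. Let
$y^*$ be $y$ turned upside down, and let $y^+$ be $y$ with a vertical
strand added on its right.

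Let $V(n,r)$ be the quotient of $\B(n,r)$ by the span of the diagrams
with a bottom arc. Let $\D(n,r)$ be the set of $(n,r)$-diagrams with
no bottom arc in which no two through strands cross, and put
$N(n,r)=\#\D(n,r)$. For an $\Sym_r$-module $X$ define
$$
\Delta_n(X)=V(n,r)\otimes_{\Sym_r}X=\bigoplus_{d\in\D(n,r)}d\otimes X .
$$
Each $h\in\B(m,n)$ maps $\Delta_n(X)$ to $\Delta_m(X)$. We have
$\Delta_r(X)=X$, on which diagrams other than permutations act as
zero. An invariant non-degenerate symmetric form $(\ ,\ )$ on $X$
gives two forms on $\Delta_n(X)$. The \emph{standard form}, again
written $(\ ,\ )$, is the orthogonal sum of the forms on the summands
$d\otimes X$. The \emph{cellular form} is
$\langle y\otimes x,y'\otimes x'\rangle=(x,y^*y'x')$. It satisfies
\begin{equation}\label{inv}
\langle hu,v\rangle=\langle u,h^*v\rangle
\qquad\text{for all $h\in\B(m,n)$.}
\end{equation}

For $n=r+2f$, the $\mathbb Z[\delta]$-module $\Delta_n(S^\lambda)$
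with its cellular form is the cell module $\Delta(f,\lambda)$,
normalised as in \cite{En,RS}. The generator
$e_1e_3\cdots e_{2f-1}x_\lambda$ used there is $d\otimes m_\lambda$,
where $d$ has the arcs $\{1,2\},\dots,\{2f-1,2f\}$, and $*$ converts
their right modules to left modules. The only units of
$\mathbb Z[\delta]$ are $\pm1$, so all bases of $\Delta(f,\lambda)$
give the same determinant $\det G_{f,\lambda}$.

The two forms are related by the \emph{Gram operator}
$T=\sum_{d\in\D(n,r)}dd^*$. Indeed $Tv=\sum_d d\otimes d^*v$, and so
$\langle u,v\rangle=(u,Tv)$. Conjugation by $\Sym_n$ permutes the
diagrams $dd^*$, so $T$ commutes with $\Sym_n$. Let $\Phi_n(X)$ be the
determinant of $T$ on $\Delta_n(X)$; it does not depend on the form on
$X$. Writing $\Phi_n(\lambda)=\Phi_n(S^\lambda)$, we have
\begin{equation}\label{split}
\det G_{f,\lambda}=D_\lambda^{N(n,r)}\,\Phi_n(\lambda).
\end{equation}
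The product $d^*d'$ equals $\delta^f$ if $d=d'$, and has fewer than
$f$ loops otherwise. Hence $\Phi_n(\lambda)$ is a monic polynomial in
$\delta$. In particular, it is not zero.

\section{Orthogonal decompositions of cell modules}

In this section we work over $K$. Fix $\lambda\vdash r$ and put
$X=S^\lambda$. For $n\ge0$ with $n\equiv r+1\pmod2$, write
$$\Delta_{n+1}(X)=A_n\oplus C_n .$$
Here $A_n$ is the sum of the $d\otimes X$ for which the last top
vertex of $d$ is on a through strand, and $C_n$ is the sum of the
others. Both are stable under $\Sym_n$, and they are orthogonal for
the standard form. We let $h\in\B(m,n)$ act on $\Delta_{n+1}(X)$ as
$h^+$.

Let $w_j\in\Sym_{r+1}$ send $r+1$ to $j$ and be increasing on
$\{1,\dots,r\}$. We give $\Ind X=\bigoplus_{j=1}^{r+1}w_j\otimes X$
the orthogonal sum of the forms on its summands. If $r=0$, we put
$\Res X=0$ and $N(n,-1)=0$.

\begin{Lemma}\label{branch}
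There are isomorphisms
$$
\Delta_n(\Res X)\cong A_n,\qquad
\Delta_n(\Ind X)\cong\Delta_{n+1}(X)/A_n
$$
which commute with all $h\in\B(m,n)$. The first preserves both forms.
The second preserves the standard form when the quotient is identified
with $C_n$. Moreover,
\begin{equation}\label{count}
N(n+1,r)=N(n,r-1)+(r+1)N(n,r+1).
\end{equation}
\end{Lemma}

\begin{proof}
The first map is $y\otimes x\mapsto y^+\otimes x$. It has the stated
properties because $y\mapsto y^+$ respects products and $*$, and maps
$\D(n,r-1)$ bijectively to the diagrams which index $A_n$.

For an $(n,r+1)$-diagram $y$, let $y^\vee$ be the $(n+1,r)$-diagram
obtained by moving its last bottom vertex to the end of the top row.
Then $(hy)^\vee=h^+y^\vee$, and $(yw)^\vee=y^\vee w$ for
$w\in\Sym_r$. If $y$ has a bottom arc, then $y^\vee$ has a bottom arc
or a through strand at its last top vertex, so
$y^\vee\otimes X\subseteq A_n$. Thus
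$y\otimes(w\otimes x)\mapsto(yw)^\vee\otimes x+A_n$ is well defined
and commutes with $h$. Finally, $(d,j)\mapsto(dw_j)^\vee$ is a
bijection from $\D(n,r+1)\times\{1,\dots,r+1\}$ to the diagrams which
index $C_n$. The remaining assertions follow.
\end{proof}

\begin{Lemma}\label{onearc}
As an $\Sym_{r+2}$-module, $\Delta_{r+2}(S^\lambda)\cong\bigoplus S^\nu$,
over the $\nu$ obtained from $\lambda$ by adding two nodes in
different columns. The Gram operator acts on $S^\nu$ as
$\delta-1+c(\nu)-c(\lambda)$.
\end{Lemma}

\begin{proof}
The group permutes the summands $d\otimes X$ transitively. The one
with arc $\{r+1,r+2\}$ has stabiliser $\Sym_r\times\Sym_2$ and affords
$S^\lambda\boxtimes\mathbf1$. So (S2) gives the decomposition.

Here $T=\sum_{i<j}e_{ij}$, where $e_{ij}$ has the arc $\{i,j\}$ in
both rows and is vertical elsewhere. We compare $T$ with
$\sum_{i<j}(i,j)$ on $d\otimes X$, where $d$ has the arc $\{k,l\}$.
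First, $e_{kl}$ acts as $\delta$ and $(k,l)$ acts as $1$. Next, for
$j\ne k,l$ we have $e_{kj}d=(l,j)d$ and $e_{lj}d=(k,j)d$. The
remaining $e_{ij}$ act as zero, and the remaining transpositions add
up to $c(\lambda)$ by (S3). Therefore
$T=\delta-1-c(\lambda)+\sum_{i<j}(i,j)$ on $\Delta_{r+2}(X)$. Now
apply (S3) to $S^\nu$.
\end{proof}

\begin{Defn}
For $\mu=\lambda+p$, let
$$
\theta(\mu/\lambda)=(\delta+2c(p))
\prod_{q\ne p}\big(\delta-1+c(p)+c(q)\big)^{\eps(q)},
$$
where $q$ runs over the corners of $\lambda$ other than $p$.
\end{Defn}

\begin{Prop}\label{key}
For $n=r+1,r+3,\dots$ we have
$$
\Phi_{n+1}(\lambda)=\prod_{\kappa\to\lambda}\Phi_n(\kappa)\cdot
\prod_{\lambda\to\mu}\Phi_n(\mu)\,\theta(\mu/\lambda)^{N(n,r+1)d_\mu}.
$$
\end{Prop}

\begin{proof}
Write $T=\left(\begin{smallmatrix}P&Q\\Q'&R\end{smallmatrix}\right)$
with respect to $A_n\oplus C_n$. By Lemma~\ref{branch}, $P$ is the
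Gram operator of $\Delta_n(\Res X)$. So
$\det P=\prod_{\kappa\to\lambda}\Phi_n(\kappa)\neq0$. With
$Z_n=R-Q'P^{-1}Q$, we have
\begin{equation}\label{schur}
\det T=\det P\cdot\det Z_n.
\end{equation}

Identify $C_n$ with $\Delta_n(\Ind X)$. For $v\in C_n$ put
$\tilde v=v-P^{-1}Qv$, so that $T\tilde v=Z_nv\in C_n$. Thus
$\tilde v$ is the unique element of $v+A_n$ which is orthogonal to
$A_n$ for the cellular form, and
\begin{equation}\label{tilde}
\langle\tilde u,\tilde v\rangle=(u,Z_nv).
\end{equation}
All the maps $h^+$ preserve the subspaces $A_n$. By (\ref{inv}) they
also preserve the orthogonal complements, so
$\widetilde{hv}=h^+\tilde v$. For $d\in\D(n,r+1)$ and
$x\in\Ind X=C_{r+1}$, it follows that
$$
(d\otimes x,Z_nv)=\langle d^+\tilde x,\tilde v\rangle
=\langle\tilde x,(d^*)^+\tilde v\rangle=(x,Z_{r+1}d^*v).
$$
In other words, $Z_nv=\sum_d d\otimes Z_{r+1}d^*v$. Now $Z_{r+1}$
commutes with $\Sym_{r+1}$, so by (S1) it acts on the summand $S^\mu$
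of $\Ind X$ as a scalar $z_\mu$. Hence $Z_n$ acts on $\Delta_n(S^\mu)$
as $z_\mu$ times the Gram operator. By (\ref{schur}), it remains to
prove that $z_\mu=\theta(\mu/\lambda)$.

Take $n=r+1$ and $\mu=\lambda+p$. The four blocks of $T$ commute with
$\Sym_{r+1}$, so (\ref{schur}) also holds for the operators induced on
the spaces $\Hom_{\Sym_{r+1}}(S^\mu,-)$. On these spaces,
Lemma~\ref{onearc} and (S1) give the following.
\begin{itemize}
\item $T$ has one eigenvalue $\delta-1+c(p)+c(q)$ for each addable
node $q$ of $\mu$ outside the column of $p$. It comes from
$\nu=\mu+q$.
\item $P$ has one eigenvalue $\delta-1+c(p)+c(q)$ for each removable
node $q$ of $\lambda$ outside the column of $p$. It comes from
$S^\mu\subseteq\Delta_{r+1}(S^{\lambda-q})$.
\item $Z_{r+1}$ has the single eigenvalue $z_\mu$.
\end{itemize}
So $z_\mu$ is the product of the first list divided by the product of
the second. The first list involves the addable nodes $q\ne p$ of
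$\lambda$, together with the node to the right of $p$ if this is
addable for $\mu$. The second involves the removable nodes of
$\lambda$, except the node above $p$ if this is removable. By (C2),
exactly one of these two exceptions occurs. Both exceptional nodes
have content $c(p)+1$, so either exception contributes the factor
$\delta+2c(p)$. Therefore $z_\mu=\theta(\mu/\lambda)$.
\end{proof}

\section{Discriminants of Gram matrices}

In view of (\ref{split}), it remains to deal with the integers
$D_\lambda$.

\begin{Defn}
For a corner $p$ of $\lambda$, let
$$
a_\lambda(p)=\prod_{c(q)<c(p)}\big(c(p)-c(q)\big)^{\eps(q)},\qquad
b_\lambda(p)=\prod_{c(q)>c(p)}\big(c(q)-c(p)\big)^{-\eps(q)},
$$
where $q$ runs over the corners of $\lambda$.
\end{Defn}

\begin{Lemma}\label{ab}
\begin{enumerate}
\item If $\mu=\lambda+p$, then $a_\mu(p)=a_\lambda(p)$ and
$b_\mu(p)=b_\lambda(p)$. We denote these numbers by $a(\mu/\lambda)$
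and $b(\mu/\lambda)$.
\item Let $p,q$ be addable nodes of $\kappa$ with $c(p)>c(q)$, and put
$\omega=1-(c(p)-c(q))^{-2}$. Then
\begin{align*}
a_{\kappa+q}(p)&=\omega\,a_\kappa(p), & b_{\kappa+q}(p)&=b_\kappa(p),\\
a_{\kappa+p}(q)&=a_\kappa(q), & b_{\kappa+p}(q)&=\omega^{-1}b_\kappa(q).
\end{align*}
\item $\prod_{\lambda\to\mu}a(\mu/\lambda)b(\mu/\lambda)
=\prod_{\kappa\to\lambda}a(\lambda/\kappa)b(\lambda/\kappa)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (C1)--(C3), adding a node of content $c$ changes the exponents
$\eps$ attached to the contents $c-1,c,c+1$ by $1,-2,1$, and changes
no others. This gives (a). It also gives (b), since $c(p)-c(q)\ge2$
there. For (c), consider $\prod_p(a_\lambda(p)b_\lambda(p))^{\eps(p)}$
over all corners $p$. For a pair with $c(p)>c(q)$, the number
$c(p)-c(q)$ occurs with exponent $\eps(p)\eps(q)$ through
$a_\lambda(p)$, and with the opposite exponent through $b_\lambda(q)$.
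So the product is $1$.
\end{proof}

\begin{Prop}\label{specht}
Let $\lambda\vdash r$. Then
\begin{enumerate}
\item $D_\lambda=\prod_{\kappa\to\lambda}D_\kappa\,a(\lambda/\kappa)^{d_\kappa}$
if $r\ge1$;
\item $D_\lambda^{r+1}=\prod_{\lambda\to\mu}D_\mu\,b(\mu/\lambda)^{d_\mu}$.
\end{enumerate}
\end{Prop}

\begin{proof}
For a standard tableau $t$, let $t_i$ be the shape occupied by
$1,\dots,i$. We claim that
\begin{equation}\label{norm}
(\xi_t,\xi_t)=\prod_{i=1}^r a(t_i/t_{i-1}).
\end{equation}
For $t=t^\lambda$, the node $(k,j)$ contributes $j$ to the right side,
so both sides equal $\lambda!$. Under a step $t\mapsto t'$ as in (S4),
the left side is multiplied by $1-(c(p)-c(q))^{-2}$, because $(i,i+1)$
is an isometry and $\xi_t\perp\xi_{t'}$. By Lemma~\ref{ab}(b), so is
the right side. This proves (\ref{norm}). Since
$D_\lambda=\prod_t(\xi_t,\xi_t)$, grouping the tableaux by $t_{r-1}$
gives (a).

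We prove (b) by induction on $r$, the case $r=0$ being clear. By (a)
for $\mu$ and the equality $d_\mu=\sum_{\rho\to\mu}d_\rho$,
\begin{equation}\label{updown}
\prod_{\lambda\to\mu}D_\mu\,b(\mu/\lambda)^{d_\mu}
=\prod_{\lambda\to\mu\leftarrow\rho}
D_\rho\big(a(\mu/\rho)\,b(\mu/\lambda)\big)^{d_\rho}.
\end{equation}
By (a) for $\lambda$, (b) for $\kappa$ and the equality
$rd_\kappa=\sum_{\kappa\to\rho}d_\rho$,
\begin{equation}\label{downup}
D_\lambda^r=\prod_{\lambda\leftarrow\kappa\to\rho}
D_\rho\big(a(\lambda/\kappa)\,b(\rho/\kappa)\big)^{d_\rho}.
\end{equation}
The factors with $\rho\ne\lambda$ on the two right sides correspond
under $\mu=\lambda\cup\rho$, $\kappa=\lambda\cap\rho$. Corresponding
factors are equal by Lemma~\ref{ab}(b). For $\rho=\lambda$, the
products of the $a$'s and $b$'s agree by Lemma~\ref{ab}(c). Finally,
(\ref{updown}) has one more factor $D_\lambda$ than (\ref{downup}),
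since $\lambda$ has one more addable node than removable nodes. This
proves (b).
\end{proof}

The last argument is a multiplicative version of the relation
$DU-UD=I$ between the down and up operators of Young's lattice
\cite{St}.

\begin{Defn}\label{gamma}
Let $(f,\lambda)\in\Lambda_n$ and $(l,\mu)\in\Lambda_{n-1}$. Write
$(l,\mu)\to(f,\lambda)$ in either of the following two cases, and put
$$
\gamma_{\lambda/\mu}=
\begin{cases}
a(\lambda/\mu), &\text{if $l=f$ and $\mu\to\lambda$,}\\
b(\mu/\lambda)\,\theta(\mu/\lambda), &\text{if $l=f-1$ and $\lambda\to\mu$.}
\end{cases}
$$
\end{Defn}

\begin{Theorem}[Rui--Si]\label{main}
Let $n\ge1$ and $(f,\lambda)\in\Lambda_n$. The Gram determinant of the
cell module $\Delta(f,\lambda)$ of $\B_n(\delta)$ over
$\mathbb Z[\delta]$ is
$$
\det G_{f,\lambda}=\prod_{(l,\mu)\to(f,\lambda)}
\det G_{l,\mu}\cdot\gamma_{\lambda/\mu}^{\rank\Delta(l,\mu)}
\in\mathbb Z[\delta].
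$$
\end{Theorem}

\begin{proof}
For $f=0$ this is Proposition~\ref{specht}(a). Let $f\ge1$, and put
$r=n-2f$ and $N_\pm=N(n-1,r\pm1)$. By (\ref{split}) and (\ref{count}),
$$\det G_{f,\lambda}=D_\lambda^{N_-}\,(D_\lambda^{r+1})^{N_+}\,\Phi_n(\lambda).$$
Apply Propositions~\ref{specht}(a), \ref{specht}(b) and \ref{key} to
the three factors in turn, noting that $N_-=0$ if $r=0$. We obtain
$$
\det G_{f,\lambda}=
\prod_{\kappa\to\lambda}D_\kappa^{N_-}\Phi_{n-1}(\kappa)\,
\gamma_{\lambda/\kappa}^{N_-d_\kappa}\cdot
\prod_{\lambda\to\mu}D_\mu^{N_+}\Phi_{n-1}(\mu)\,
\gamma_{\lambda/\mu}^{N_+d_\mu}.
$$
This is the required formula, by (\ref{split}) for $n-1$. The left
side is the determinant of a matrix over $\mathbb Z[\delta]$.
\end{proof}

The recursion starts from $\det G_{0,\varnothing}=1$. Specialising the
resulting polynomial gives the Gram determinant over any field and for
any value of $\delta$.

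The next two remarks are not needed for the proof. They check that our
scalars agree with those of \cite{RS}, first with the closed
expressions given there and then with the definition by norms. Numbers
refer to the arXiv version.

\begin{Remark}
Rui and Si use the residues
$c_\lambda(q)=\eps(q)\big(\frac{\delta-1}2+c(q)\big)$. Substituting
these in their Proposition~4.5 gives $a(\lambda/\mu)$. Now let
$\mu=\lambda+p$ with $p=(k,\mu_k)$. For a corner $q\ne p$ of
$\lambda$,
$$
\frac{c_\lambda(p)+c_\lambda(q)}{c_\lambda(p)-c_\lambda(q)}
=\Big(\frac{\delta-1+c(p)+c(q)}{c(p)-c(q)}\Big)^{\eps(q)}.
$$
Their Propositions~4.8 and 4.9 contain the product of these fractions
over the corners in rows $\le k$. An even number of these corners have
$c(q)>c(p)$, and any other has $c(p)-c(q)=1$. So this product is
$b(\mu/\lambda)$ times the factors of $\theta(\mu/\lambda)$ from those
corners. Their factor $\delta+2\mu_k-2k$ is $\delta+2c(p)$, and what
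remains is the product of the factors of $\theta(\mu/\lambda)$ from
rows $>k$. Their Proposition~4.9 writes this last product with the
corners of $\mu$, and so divides by $\delta-2+2c(p)$ when the node
below $p$ has become addable.
\end{Remark}

\begin{Remark}
In \cite[Definition~4.10]{RS}, $\gamma_{\lambda/\mu}$ is introduced as
$\langle f_{\mathfrak t},f_{\mathfrak t}\rangle/(\delta^l\mu!)$, where
$f_{\mathfrak t}$ is the projection of a basis vector
$\mathfrak m_{\mathfrak t}$ to a Jucys--Murphy eigenline in the summand
$\Delta(l,\mu)$. In our notation, $\mathfrak m_{\mathfrak t}$ is
obtained by placing $l$ arcs to the left of the following vector
$v\in\Delta_{|\mu|+1}(S^\lambda)$.
\begin{itemize}
\item If $\mu\to\lambda$, then $v=m_u$, where $u$ is the standard
$\lambda$-tableau extending $t^\mu$.
\item If $\mu=\lambda+(k,\mu_k)$, then
$v=\sum_jw_j\otimes m_\lambda\in C_{r+1}$, where $r=|\lambda|$ and $j$
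runs over row $k$ of $t^\mu$.
\end{itemize}
In both cases $v$ is fixed by $\Sym_\mu$. Its component $v'$ in the
summand $S^\mu$ of the restriction to $\B_{|\mu|}(\delta)$ is therefore
a multiple of $m_\mu$, which lies on the required eigenline. So
$\langle f_{\mathfrak t},f_{\mathfrak t}\rangle=\delta^l\langle v',v'\rangle$,
and we must show that $\langle v',v'\rangle=\mu!\,\gamma_{\lambda/\mu}$
with $\gamma_{\lambda/\mu}$ as in Definition~\ref{gamma}.

In the first case, the seminormal basis is adapted to restriction, so
$\xi_u$ spans the line of $m_\mu$ in $\Res S^\lambda$. Then $v'=\xi_u$
by unitriangularity, and (\ref{norm}) gives the claim.

In the second case, write $a=a(\mu/\lambda)$ and $b=b(\mu/\lambda)$,
and let $\pi$ be the projection of $\Ind S^\lambda$ onto $S^\mu$. By
(\ref{tilde}), $\langle v',v'\rangle=\theta(\mu/\lambda)(\pi v,\pi v)$.
Let $u$ be the standard $\mu$-tableau extending $t^\lambda$. Then
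$$
\lambda!\,\pi v=x_\mu\sigma_u^{-1}\eta,\qquad
\text{where $\eta=\pi(1\otimes m_\lambda)$ is a multiple of $\xi_u$.}
$$
The $r+1$ diagonal blocks of $\pi$ are conjugate, and they are scalar
by Schur's lemma. Taking traces shows that the scalar is
$d_\mu/((r+1)d_\lambda)$. This equals $b/a$, by the hook formula in
Kerov's form \cite{Ke}. Hence $(\eta,\eta)=\lambda!\,b/a$. In $S^\mu$
we have
$x_\mu\sigma_u^{-1}\xi_u=(m_u,\xi_u)m_\mu=(\xi_u,\xi_u)m_\mu$. So
$x_\mu\sigma_u^{-1}$ multiplies the squared length of $\eta$ by
$(\xi_u,\xi_u)\,\mu!=\lambda!\,a\,\mu!$. Therefore
$(\pi v,\pi v)=\mu!\,b$, as required.
\end{Remark}

\begin{Example}
We compute $\det G_{2,(1)}$ for $\B_5(\delta)$. By
Lemma~\ref{onearc} and (\ref{split}),
\begin{gather*}
\det G_{1,(1)}=(\delta+2)(\delta-1)^2,\qquad
\det G_{1,(1,1)}=(\delta+2)^3(\delta-2)^3,\\
\det G_{1,(2)}=2^6\delta^3(\delta-2)^2(\delta+4).
\end{gather*}
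Since $\gamma_{\varnothing/(1)}=\delta$, Theorem~\ref{main} gives
$\det G_{2,\varnothing}=\delta^3(\delta+2)(\delta-1)^2$. The corners
of $(1)$ have contents $-1,0,1$ and signs $1,-1,1$. Hence
$$
\gamma_{(1)/\varnothing}=1,\qquad
\gamma_{(1)/(2)}=\frac{(\delta+2)(\delta-1)}{\delta},\qquad
\gamma_{(1)/(1,1)}=\frac{\delta-1}2 .
$$
Both $\Delta(1,(2))$ and $\Delta(1,(1,1))$ have rank $6$, and so
$$
\det G_{2,(1)}=(\delta+4)(\delta+2)^{10}(\delta-1)^{14}(\delta-2)^5 .
$$
\end{Example}

\end{document}
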